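\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=2cm, bottom=2cm, left=3cm, right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[2]{\left\| #1 \right\|_{#2}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of global existence for the kinetic chemotaxis model with an exponentially growing turning kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bournaveas and Calvez proved global existence for the two-dimensional Othmer--Dunbar--Alt model when the turning kernel grows at most exponentially with the signal, assuming in the borderline case that the mass is less than $\pi$. We give a short proof of their theorem. The a priori estimate comes from cutting two integrals at one length scale, and it uses neither a series expansion nor a Gronwall lemma. It is uniform for large times and holds for every mass less than $2\pi$. An example shows that $2\pi$ is optimal.
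\end{abstract}

\noindent Classification (AMS 2020) Primary: 92C17, 82C40; Secondary: 35Q92, 35B44

\section{Introduction and results}

Bacteria such as \emph{E.~coli} alternate straight runs with tumbles, during which they pick a new velocity. When tumbling responds to a chemical secreted by the cells themselves, the population can aggregate. One would like to know how strong this response may be before the density becomes singular. The kinetic description of Othmer, Dunbar and Alt \cite{ODA} is
\begin{subequations}\label{model}
\begin{align}
\partial_t f+v\cdot\nabla_x f&=\int_V\Big(T[S](t,x,v,v')f(t,x,v')-T[S](t,x,v',v)f(t,x,v)\Big)\,dv'\ ,\label{kin}\\
-\Delta S+S&=\rho=\int_V f\,dv\ ,\qquad f(0)=f_0\geq0\ .
\end{align}
\end{subequations}
Here $x\in\R^d$ with $d=2$ or $3$, and the velocity set $V\subset\R^d$ is bounded, with Lebesgue measure $|V|>0$. We write $M=\iint f_0\,dv\,dx>0$ for the mass, $\norm{\cdot}{p}$ for the norm of $L^p$, and $p'=p/(p-1)$. The signal is $S=G*\rho$, where
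\begin{equation}\label{bessel}
G(x)=\int_0^\infty (4\pi s)^{-d/2}\,e^{-s-|x|^2/(4s)}\,ds\ ,\qquad G,\ \nabla G\in L^1(\R^d)\ .
\end{equation}

\subsection*{Brief review of earlier work}

Global existence for kernels controlled by delocalized values of the signal was proved in \cite{CMPS,HKS}. It was extended in \cite{BCGP} by means of the dispersion estimate of Castella and Perthame \cite{CP}. Bournaveas and Calvez \cite{BC} then studied kernels controlled only by a norm of $S$. Their first main result, \cite[Theorem 1.1]{BC}, is the subject of this paper. It gives global existence in dimension two when
\begin{equation}\label{exp}
0\leq T[S](t,x,v,v')\leq C_0\Big(1+\exp\big(\norm{S(t)}{\infty}^\beta\big)\Big)\ ,
\end{equation}
with either $0<\beta<1$, or $\beta=1$ and $M<\pi$.

Their proof expands the exponential and estimates each term with its own Lebesgue exponent. The resulting Gamma functions are summed by Stirling's formula and the root test, and a singular Gronwall inequality closes the estimate of $\norm{\rho}{p}$. For $\beta=1$ this requires $M<2\pi/p'$ with $p<2$. They leave open whether $\pi$ is optimal, and whether blow-up occurs for large mass or for $\beta>1$. We know of no other proof of their theorem. Blow-up was later found in \cite{BC2} for the different kernel $\chi_0(v\cdot\nabla S)_+$.

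\subsection*{Statement of the main results}

A \emph{global weak solution} is a nonnegative $f\in C([0,\infty);L^1_{x,v})$ which satisfies \eqref{model} in the sense of distributions, and for which $\norm{T[S](t)}{\infty}$ is locally integrable on $[0,\infty)$.

A growth bound alone can only give a priori estimates, and these are what \cite{BC} establishes. Existence presupposes some continuity of $S\mapsto T[S]$, which is tacit in \cite{BC} and mentioned in \cite{BCGP}.\footnote{Let $T[S]=1$ if $S$ is the signal produced by free transport, and $T[S]=0$ otherwise. There is no solution as soon as the constant kernels $0$ and $1$ produce different signals.} We give it the following weak meaning. Let $L^r$ be the norm in the growth bound, so that $r=\infty$ for \eqref{exp}. Let $X$ be the Fr\'echet space of functions with
\[S\in C\big((0,\infty);L^1\cap L^r\big)\ ,\qquad \nabla_{t,x}S\in C\big((0,\infty);L^1\big)\ ,\]
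with convergence locally uniform in time. A \emph{turning kernel} assigns a measurable function $T[S]$ to each nonnegative $S\in X$, in such a way that
\begin{equation}\label{cont}
S_n\to S\ \text{ in }X\quad\Longrightarrow\quad T[S_n]\to T[S]\ \text{ locally in measure.}
\end{equation}
This allows dependence on $S$, $\nabla S$, $\partial_tS$, their translates and $\norm{S(t)}{r}$. It plays no part in the a priori estimates.

\subsubsection*{Exponential growth in the plane}

\begin{theorem}\label{main}
Let $d=2$ and $1<p<2$, and let the turning kernel satisfy \eqref{exp} with $0<\beta\leq1$. If $\beta=1$, suppose that $M<2\pi$. Then for every nonnegative $f_0\in L^1_xL^p_v\cap L^1_{x,v}$, system \eqref{model} has a global weak solution with $f(t)\in L^p_xL^1_v\cap L^1_{x,v}$ for all $t>0$. Moreover
\[\norm{\rho(t)}{p}\leq C\,(1+1/t)^{2/p'}\ ,\qquad t>0\ .\]
\end{theorem}

This contains \cite[Theorem 1.1]{BC}. The idea of the proof is that cells tumbling at a rate at most $k$ cannot concentrate below the length $1/k$. A mass $M$ spread over that length produces a signal at most $\frac M{2\pi}\log k+C$. This signal produces a rate at most $Ck^{M/2\pi}$, which is less than $k$ when $M<2\pi$ and $k$ is large.

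The proof occupies Sections \ref{sec:disp} and \ref{sec:main}, and it includes the construction of the solution. The rest of the paper consists of complements. The first one answers the questions of \cite{BC} recalled above, leaving aside only the case $\beta=1$, $M=2\pi$.

\begin{theorem}\label{blow}
Let $d=2$, let $V$ be the unit disc, and let $T[S]=\exp(\norm{S(t)}{\infty}^\beta)\,\one_{\{x\cdot v<0\}}$. Suppose that $\beta=1$ and $M>2\pi$, or that $\beta>1$ and $M>0$. There is $\delta>0$ such that no datum of mass $M$ supported in $\{|x|\leq\delta\}$ has a global weak solution.
\end{theorem}

\subsubsection*{Three dimensions and internal dynamics}

Section \ref{sec:3d} applies the same lemmas to the kernels of \cite[Theorem 1.2]{BC}, and to the a priori estimate behind \cite[Theorem 1.4]{BC} on internal variables. The small data result \cite[Theorem 1.3]{BC} is not considered here.

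\section{The dispersion lemma at the scale of a free run}\label{sec:disp}

In this section $1<p<d'$, so that $d/p'<1$, and $f_0\in L^1_xL^p_v$. We measure concentration by the inverse length
\[\omega(\rho)=1+\norm{\rho}{p}^{p'/d}\ .\]

\begin{lemma}\label{disp}
Fix $t>0$. Let $f(t)\geq0$ have mass $M$ and satisfy
\begin{equation}\label{duh}
f(t,x,v)\leq f_0(x-tv,v)+\int_0^t g(t-\tau,x-\tau v)\,d\tau\ ,
\end{equation}
where $g\geq0$ and $\norm{g(s)}{1}\leq k(s)$, with $k$ nonincreasing and integrable on $(0,t)$. Then
\[\norm{\rho(t)}{p}^{p'/d}\leq \frac Ct\Big(1+\int_0^tk(s)\,ds\Big)\ ,\]
where $C$ depends only on $d$, $p$, $|V|$, $M$ and $\norm{f_0}{L^1_xL^p_v}$.
\end{lemma}

\begin{proof}
For $u(x,v)\geq0$, $h(x)\geq0$ and $1<q\leq\infty$, H\"older's inequality in $v$ gives
\[\iint h(x+\tau v)\,u(x,v)\,dv\,dx\leq\tau^{-d/q'}\norm{h}{q'}\norm{u}{L^1_xL^q_v}\ .\]
By duality, the $L^q$ norm of $\int_Vu(x-\tau v,v)\,dv$ is at most $\tau^{-d/q'}\norm{u}{L^1_xL^q_v}$. This is the dispersion estimate of \cite{CP}.

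Put $\ell=t/(1+\int_0^tk)\leq t$. The function $\tau\mapsto k(t-\tau)$ is nondecreasing. Hence, for any nonincreasing $w\geq0$, Chebyshev's inequality for oppositely monotone functions gives
\[\int_0^tk(t-\tau)\,w(\tau)\,d\tau\leq\frac1t\int_0^tk\int_0^tw\leq\frac1\ell\int_0^\infty w\ .\]
Now integrate \eqref{duh} in $v$ and write the result as $\rho(t)\leq a+b$. Here $a$ collects the initial datum and the runs of duration $\tau<\ell$, and $b$ collects the longer runs. Taking $q=p$ for $a$ and $q=\infty$ for $b$, we find
\begin{align*}
\norm{a}{p}&\leq Ct^{-d/p'}+\frac C\ell\int_0^\ell\tau^{-d/p'}\,d\tau\leq C\ell^{-d/p'}\ ,\\
\norm{b}{\infty}&\leq\frac1\ell\int_0^\infty\max(\tau,\ell)^{-d}\,d\tau=d'\,\ell^{-d}\ .
\end{align*}
Since $\rho\leq a+\min(\rho,b)$, we conclude that $\norm{\rho(t)}{p}\leq\norm{a}{p}+M^{1/p}\norm{b}{\infty}^{1/p'}\leq C\ell^{-d/p'}$.
\end{proof}

\begin{remark}
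Separating short and long times in Duhamel's formula is a familiar device in kinetic theory, see \cite{LP}. Here it makes $\norm{\rho}{p}$ grow like $k^{d/p'}$, whereas the corresponding bound in \cite{BC} is linear in $k$. This is why no Gronwall lemma is needed in the next proof.
\end{remark}

\begin{lemma}\label{crit}
Suppose that there are $A>0$ and $0<\gamma<1$ such that
\begin{equation}\label{sub}
0\leq T[S](t,\cdot)\leq A\,\omega(n)^\gamma\qquad\text{whenever }\ S(t)=G*n\ ,\quad 0\leq n\in L^p\ ,\quad\norm{n}{1}\leq M\ .
\end{equation}
Suppose also that $G\in L^m$, where $1/m=1/r+1/p'\leq1$. Then \eqref{model} has a global weak solution with $\omega(\rho(t))\leq C(1+1/t)$ for all $t>0$.
\end{lemma}

\begin{proof}
\emph{Step 1: the a priori estimate.} For $\Lambda\geq1$, let $\mathcal C_\Lambda$ be the set of signals $S=G*n\in X$ such that, for all $t>0$,
\[n(t)\geq0\ ,\qquad\norm{n(t)}{1}\leq M\ ,\qquad\omega(n(t))\leq\Lambda\,(1+1/t)\ .\]
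If $S\in\mathcal C_\Lambda$, then $T[S]\leq k(t):=A\Lambda^\gamma(1+t^{-\gamma})$. Let $f$ solve the linear equation \eqref{kin} with this kernel and datum $f_0$. It is nonnegative and has mass $M$, as recalled in Step 2. Dropping the loss term gives \eqref{duh} with $g=k\rho$, so Lemma \ref{disp} yields
\begin{equation}\label{improve}
\omega(\rho(t))\leq1+\frac Ct\Big(1+M\int_0^tk\Big)\leq C_1\Lambda^\gamma\,(1+1/t)\ ,
\end{equation}
with $C_1\geq1$ independent of $\Lambda$. Fix $\Lambda=C_1^{1/(1-\gamma)}$. Then $\rho$ obeys the same bounds as $n$.

\medskip
\emph{Step 2: construction of the solution.} This step is routine. We seek a fixed point of the map $\Psi(S)=G*\rho$ on $\mathcal C_\Lambda$. This set is convex and contains $0$. It is closed in $X$, because the bounds on $n=(1-\Delta)S$ pass to distributional limits. By the Schauder--Tychonoff theorem and Step 1, it suffices to show that $\Psi:\mathcal C_\Lambda\to X$ is well defined, has relatively compact range, and is continuous.

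\emph{The linear problem.} The scattering operator $Q(t)$ in \eqref{kin} has norm at most $2|V|k(t)$ on $L^1_{x,v}$, and $k$ is integrable near $0$. Picard iteration in Duhamel's formula therefore gives a unique solution $f\in C([0,\infty);L^1_{x,v})$. The evolution preserves positivity, because $Q+|V|k$ is a positive operator. It preserves mass, because $\int_VQf\,dv=0$. Hence it is a contraction of $L^1_{x,v}$.

\emph{Compactness.} We have $\partial_t\rho=-\nabla\cdot\int_Vvf\,dv$. Thus $\Psi(S)$ and its first derivatives are sums of terms
\[u=H*\int_V\varphi(v)f\,dv\ ,\]
with $\varphi$ bounded and $H=G$ or $\partial_iG$. Let $J\subset(0,\infty)$ be a compact interval.

First replace $H$ by a function in $C_c^\infty$. By \eqref{kin}, the functions $u$ and $\nabla_{t,x}u$ are then bounded on $J\times\R^d$, uniformly in $S$. The tails of $u$ are uniformly small in $L^1\cap L^\infty$, because the mass in $\{|x|>R+t\sup_V|v|\}$ is at most the initial mass in $\{|x|>R\}$. By the Arzel\`a--Ascoli theorem, these $u$ form a relatively compact subset of $C(J;L^1\cap L^\infty)$.

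Next, Young's inequality gives $\norm{u}{1}\leq CM\norm{H}{1}$ and $\norm{u}{r}\leq C\norm{H}{m}\norm{\rho}{p}$. Approximate $G$ in $L^1\cap L^m$, and $\partial_iG$ in $L^1$, by functions in $C_c^\infty$. By \eqref{improve} the resulting errors tend to zero uniformly in $S$ and in $t\in J$. So the range of $\Psi$ is a relatively compact subset of $X$.

\emph{Continuity.} Let $S_j\to S$ in $\mathcal C_\Lambda$. The contraction property gives
\[\norm{f_j(t)-f(t)}{L^1_{x,v}}\leq2\int_0^t\!\!\iiint\big|T[S_j]-T[S]\big|(s,x,v,v')\,f(s,x,v')\,dv'\,dv\,dx\,ds\ .\]
The integrand is dominated by $k(s)f(s,x,v')$, so the integral tends to zero by \eqref{cont}. Hence $\Psi(S_j)\to\Psi(S)$ in distributions, and by compactness in $X$.
\end{proof}

\begin{remark}
Step 1 does not use \eqref{cont}, and it applies to any solution with $\rho$ bounded in $L^p$ on an interval $(0,t_1)$. Indeed, take $n=\rho$ and let $\Lambda\geq1$ be the least admissible constant on that interval. Then \eqref{improve} gives $\Lambda\leq C_1\Lambda^\gamma$, which bounds $\Lambda$ independently of $t_1$.
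\end{remark}

\section{Exponentially growing kernels in dimension 2}

\subsection{Global existence}\label{sec:main}

It remains to check \eqref{sub}. We use a logarithmic inequality of Brezis--Gallou\"et type \cite{BG}, keeping track of its leading constant. Logarithmic bounds on the signal were already used for this model in \cite{HKS}.

\begin{proof}[Proof of Theorem \ref{main}]
Using $e^{-z}\leq1/(1+z)$ with $z=|x|^2/(4s)$ in \eqref{bessel}, we get
\[G(x)\leq\frac1{4\pi}\int_0^\infty\frac{e^{-s}\,ds}{s+|x|^2/4}\leq\frac1{4\pi}\Big(1+\log\Big(1+\frac4{|x|^2}\Big)\Big)\leq1+\frac1{2\pi}\log^+\frac1{|x|}\ .\]
Since $G\in L^1$, this shows in particular that $G\in L^{p'}$.

Let $S(t)=G*n$ be as in \eqref{sub}, and put $\ell=1/\omega(n)\leq1$. We have
\[\log^+\frac1{|x|}\leq\log\frac1\ell+\log^+\frac\ell{|x|}\ ,\]
and by scaling the last term has $L^{p'}$ norm $C\ell^{2/p'}$. H\"older's inequality gives
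\[\norm{S(t)}{\infty}\leq M+\frac M{2\pi}\log\frac1\ell+C\ell^{2/p'}\norm{n}{p}\leq C+\frac M{2\pi}\log\omega(n)\ .\]
If $\beta=1$, then \eqref{exp} implies \eqref{sub} with $\gamma=M/2\pi<1$. If $\beta<1$, then $z^\beta\leq C+\pi z/M$ for all $z\geq0$, so \eqref{sub} holds with $\gamma=1/2$. Lemma \ref{crit}, with $r=\infty$ and $m=p'$, completes the proof.
\end{proof}

\subsection{Optimality of the threshold}

As in the virial argument of \cite{BC2}, we differentiate a moment of $\rho$ twice. Our weight is a cut-off that shrinks to a point.

\begin{proof}[Proof of Theorem \ref{blow}]
Suppose that $f$ is a global weak solution. The equation reads
\[Df=\lambda(t)\Big(\frac2\pi\one_{\{x\cdot v<0\}}\,\rho-f\Big)\ ,\qquad D=\partial_t+v\cdot\nabla_x\ ,\qquad\lambda(t)=\frac\pi2\exp\big(\norm{S(t)}{\infty}^\beta\big)\ .\]
The mean velocity after a tumble is the centroid of a half-disc, $\bar v=-\frac4{3\pi}\frac x{|x|}$.

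Fix $0<M_1<M$ and $1<b<2$, with $2\pi b<M_1$ if $\beta=1$. Fix a smooth nonincreasing function $\Phi$, equal to $1$ on $[0,\frac16]$ and to $0$ on $[\frac13,\infty)$. Let $t_*<1$ be small, depending only on $M$, $\beta$ and these choices, and take $\delta=t_*/6$. For $0\leq t<t_*$ put
\[\sigma=t_*-t\ ,\qquad\phi(t,x)=\Phi(|x|/\sigma)\ ,\qquad I(t)=\int\phi\,\rho\,dx\ .\]
Then $I'=\iint(D\phi)f$, so that $I(0)=M$ and $I'(0)=0$. We have $|D^2\phi|\leq C\sigma^{-2}$. Since $\frac13<\frac4{3\pi}$, we also have
\[\partial_t\phi+\bar v\cdot\nabla\phi=\frac{\Phi'(|x|/\sigma)}\sigma\Big(\frac{|x|}\sigma-\frac4{3\pi}\Big)\geq0\ .\]
Testing the equation against $D\phi$ shows that $I'$ is locally absolutely continuous, and that
\[I''+\lambda I'=\iint(D^2\phi)f\,dv\,dx+\lambda\int(\partial_t\phi+\bar v\cdot\nabla\phi)\,\rho\,dx\geq-C_2\,\sigma^{-2}\ ,\]
where $C_2$ depends only on $M$ and $\Phi$.

For $|x|\leq1$, formula \eqref{bessel} gives
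\[G(x)\geq\frac1{4\pi}\int_{|x|^2}^1\Big(1-s-\frac{|x|^2}{4s}\Big)\frac{ds}s\geq\frac1{2\pi}\log\frac1{|x|}-1\ .\]
Consider an interval $[0,t_1]\subset[0,t_*)$ on which $I\geq M_1$. There the disc $\{|x|\leq\sigma/3\}$ carries mass at least $M_1$, so $S\geq M_1(\frac1{2\pi}\log\frac1\sigma-1)$ on this disc. If $t_*$ is small, it follows that $\lambda\geq\sigma^{-b}$. The function $w=I'+C_2\sigma^{b-2}$ then satisfies $w'+\lambda w\geq0$ and $w(0)>0$. Hence $w\geq0$, and for small $t_*$ we obtain
\[I\geq M-\frac{C_2}{b-1}\,t_*^{\,b-1}>M_1\qquad\text{on }[0,t_1]\ .\]
By continuity, $I>M_1$ on all of $[0,t_*)$. But $f\in C([0,t_*];L^1_{x,v})$ forces $I(t)\to0$ as $t\to t_*$, a contradiction.
\end{proof}

\section{Extensions to dimension 3}\label{sec:3d}

\subsection{Growth in $L^r$}

\begin{proposition}
Let $d=3$, $3<r<\infty$ and $0<\alpha<\frac r{r-3}$, and let the turning kernel satisfy $0\leq T[S]\leq C(1+\norm{S(t)}{r}^\alpha)$. Let $0\leq f_0\in L^1_xL^p_v$, where $1<p<\frac32$ and $\frac1r+\frac1{p'}>\frac13$. Then \eqref{model} has a global weak solution with $\norm{\rho(t)}{p}\leq C(1+1/t)^{3/p'}$.
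\end{proposition}

\begin{proof}
Here $G=e^{-|x|}/(4\pi|x|)$ and $m<3$, so $G\in L^m$. With $n$ as in \eqref{sub}, cut $G$ at $|x|=\ell=1/\omega(n)$. Young's inequality gives
\[\norm{G*n}{r}\leq CM\ell^{3/r-1}+C\ell^{3/m-1}\norm{n}{p}\leq C\,\omega(n)^{1-3/r}\ .\]
Thus Lemma \ref{crit} applies with $\gamma=\alpha(1-3/r)<1$.
\end{proof}

\begin{remark}
Up to the endpoint, the condition linking $p$ and $r$ says that convolution with $G$ maps $L^p$ into $L^r$. It does not appear in the statement of \cite[Theorem 1.2]{BC}, whose proof selects one particular $p$. The case $1\leq r\leq3$, with any $\alpha>0$ and any $1<p<\frac32$, follows from $\norm{S}{r}\leq M+\norm{S}{\tilde r}$ with $\tilde r>3$ close to $3$.
\end{remark}

\subsection{Internal dynamics}

Now let the cells carry a finite-dimensional internal state $y$. Their density $P(t,x,v,y)$ satisfies
\begin{equation}\label{internal}
\partial_tP+v\cdot\nabla_xP+\nabla_y\cdot\big(F(y,S)P\big)=\lambda(y)\int_V\big(K(v,v')P(v')-K(v',v)P(v)\big)\,dv'\ ,
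\end{equation}
with $f=\int P\,dy$ and $S=G*\rho$. As in \cite[Theorem 1.4]{BC}, assume that $d=3$ and
\[0\leq K\leq C\ ,\qquad0\leq\lambda(y)\leq C(1+|y|)\ ,\qquad|F(y,S)|\leq C(1+|y|+S^\alpha)\ ,\qquad0\leq\alpha<1\ .\]
For this model we prove only the a priori estimate, as does \cite{BC}. One exponent serves for every $\alpha$. Put $N(t)=\iiint(1+|y|)P\,dy\,dv\,dx$.

\begin{proposition}
Every nonnegative, compactly supported classical solution of \eqref{internal} on $[0,t_1]$ satisfies $\norm{\rho(t)}{6/5}^2\leq C(1/t+e^{Ct})$. The constant depends only on $V$, the constants above, $M$, $N(0)$ and $\norm{f_0}{L^1_xL^{6/5}_v}$.
\end{proposition}

\begin{proof}
Let $N^*(t)=\max_{[0,t]}N$. Integrating \eqref{internal} in $y$ gives \eqref{duh}, with $\norm{g(s)}{1}\leq CN^*(t)$ for $s\leq t$. By Lemma \ref{disp} with $p=6/5$,
\[\norm{\rho(t)}{6/5}^2\leq C\big(1/t+N^*(t)\big)\ .\]
Sobolev's inequality gives $\norm{S}{6}^2\leq C\norm{S}{H^1}^2=C\int S\rho\leq C\norm{S}{6}\norm{\rho}{6/5}$, so that $\int S\rho\leq C\norm{\rho}{6/5}^2$. Testing \eqref{internal} against $1+|y|$, we obtain
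\[N'\leq CN+C\int S^\alpha\rho\leq CN+CM^{1-\alpha}\Big(\int S\rho\Big)^\alpha\leq C\big(1+t^{-\alpha}+N^*\big)\ .\]
Since $\alpha<1$, the usual Gronwall lemma gives $N^*(t)\leq Ce^{Ct}$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BC} N. Bournaveas and V. Calvez, \emph{Global existence for the kinetic chemotaxis model without pointwise memory effects, and including internal variables}, Kinet. Relat. Models \textbf{1} (2008), 29--48; arXiv:0802.2316.

\bibitem{BC2} N. Bournaveas and V. Calvez, \emph{Critical mass phenomenon for a chemotaxis kinetic model with spherically symmetric initial data}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 1871--1895.

\bibitem{BCGP} N. Bournaveas, V. Calvez, S. Guti\'errez and B. Perthame, \emph{Global existence for a kinetic model of chemotaxis via dispersion and Strichartz estimates}, Comm. Partial Differential Equations \textbf{33} (2008), 79--95.

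\bibitem{BG} H. Brezis and T. Gallou\"et, \emph{Nonlinear Schr\"odinger evolution equations}, Nonlinear Anal. \textbf{4} (1980), 677--681.

\bibitem{CP} F. Castella and B. Perthame, \emph{Estimations de Strichartz pour les \'equations de transport cin\'etique}, C. R. Acad. Sci. Paris S\'er. I \textbf{322} (1996), 535--540.

\bibitem{CMPS} F. Chalub, P. Markowich, B. Perthame and C. Schmeiser, \emph{Kinetic models for chemotaxis and their drift-diffusion limits}, Monatsh. Math. \textbf{142} (2004), 123--141.

\bibitem{HKS} H. J. Hwang, K. Kang and A. Stevens, \emph{Global solutions of nonlinear transport equations for chemosensitive movement}, SIAM J. Math. Anal. \textbf{36} (2005), 1177--1199.

\bibitem{LP} P.-L. Lions and B. Perthame, \emph{Propagation of moments and regularity for the 3-dimensional Vlasov--Poisson system}, Invent. Math. \textbf{105} (1991), 415--430.

\bibitem{ODA} H. G. Othmer, S. R. Dunbar and W. Alt, \emph{Models of dispersal in biological systems}, J. Math. Biol. \textbf{26} (1988), 263--298.

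\end{thebibliography}

\end{document}
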